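\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\def\qed{$\Box$}
\def\KG{{\rm KG}}
\def\Mh{\widehat M}
\def\Z{\mathbb Z}

\title{Circular colorings of Mycielskians of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alishahi and Hajiabolhassan asked whether the circular chromatic number of the
$t$-th Mycielskian of the Kneser graph $\KG(n,k)$ equals its chromatic number
whenever $t\le n-2k$. For $k=1$ this is a conjecture of Chang, Huang and Zhu.
By following Chen's colorful bipartite subgraph while a circular coloring is
rotated, we give a positive answer for $t\le2$ and all Kneser graphs. For larger
$t$ we do not settle the question. We do prove the equality in the whole range
$t\le n-2k$ once the $t$ roots of the graph are made pairwise adjacent, and we
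show that it then fails for $t=n-2k+1$.
\end{abstract}

\section{Introduction}

A circular $r$-coloring of a graph $G$ places the vertices on a circle of
circumference $r$ so that adjacent vertices are at distance at least $1$. The
smallest possible $r$ is the circular chromatic number $\chi_c(G)$. It satisfies
$\chi(G)-1<\chi_c(G)\le\chi(G)$, and much of its theory is concerned with the
cases of equality, see the survey of Zhu \cite{Zhu}. Two families have received
particular attention. One consists of the Kneser graphs $\KG(n,k)$, the
disjointness graphs of the $k$-subsets of $[n]=\{1,\dots,n\}$. Their chromatic
number is $n-2k+2$ by Lov\'asz's theorem \cite{Lov}, and Chen \cite{Chen} proved
that their circular chromatic number is the same. The other is obtained by
iterating Mycielski's construction $G\mapsto M(G)$, which raises the chromatic
number by one \cite{Myc}.

Chang, Huang and Zhu \cite{CHZ} conjectured that $\chi_c(M^t(K_n))=n+t$ whenever
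$n\ge t+2$, and proved this for $t\le2$. For general $t$ the equality is known if
$n$ is exponentially large in $t$, by results of Hajiabolhassan and Zhu
\cite{HZ}, Liu \cite{Liu}, and Ma and Cai \cite{MC}. Alishahi and Hajiabolhassan
\cite{AH} asked the same question for all Kneser graphs: is it true that
\begin{equation}\label{eq:AH}
\chi_c(M^t(\KG(n,k)))=n-2k+2+t
\end{equation}
whenever $n>2k$ and $0\le t\le n-2k$? The case $t=0$ is now Chen's theorem.
Simonyi and Tardos \cite{ST} had derived (\ref{eq:AH}) for even $n+t$ from Ky
Fan's generalization of the Borsuk-Ulam theorem. For odd $n+t$ it is proved in
\cite{AH} under a condition of the form $n\ge 2k^2(k-1)+\Theta(2^tk)$.

We answer the question for $t=1$ and $t=2$, the values that \cite{CHZ} settled
for complete graphs.

\begin{thm}\label{thm:two}
If $t\in\{1,2\}$ and $n-2k\ge t$, then $\chi_c(M^t(\KG(n,k)))=n-2k+2+t$.
\end{thm}

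For $t\ge3$ we fall short of an answer, and the conjecture of Chang, Huang and
Zhu remains open as well. We can, however, reach the conjectured threshold for
every $t$ after adding a few edges. Each application of Mycielski's construction
creates one special vertex, its root. Let $\Mh^t(G)$ be the graph obtained from
$M^t(G)$ by adding the $\binom t2$ edges between its $t$ roots.

\begin{thm}\label{thm:hat}
Let $n\ge2k$. If $t\le n-2k$, then
$$\chi_c(\Mh^t(\KG(n,k)))=\chi(\Mh^t(\KG(n,k)))=n-2k+2+t.$$
If $t=n-2k+1$, then the two parameters differ by at least $1/2$.
\end{thm}

Theorem~\ref{thm:hat} is proved in Section~\ref{sec:hat}. The proof also explains
the threshold. A circular coloring with circumference below the chromatic number
$N$ expresses a cyclic permutation of the $N$ colors as a product of $t$ cycles
of length three, and this forces $N\le2t+1$. In the same section we obtain this
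threshold for all graphs whose complement has enough components.
Section~\ref{sec:two} shows how to do without the added edge when $t=2$, which
gives Theorem~\ref{thm:two}.

\section{Mycielskians with adjacent roots}\label{sec:hat}

\subsection{Preliminaries}

All graphs are finite. The Mycielskian $M(G)$ consists of $G$, of a twin of each
vertex $v$ that is joined to the neighbors of $v$ in $G$, and of a root that is
joined to all the twins. Iterating this definition, the vertices of $M^t(G)$ can
be written as $v^B$, with $v\in V(G)$ and $B\subseteq[t]$, and $z_i^B$, with
$i\in[t]$ and $B\subseteq\{i+1,\dots,t\}$. The set $B$ records the steps in which
a twin was taken, and we omit it when it is empty. The roots are $z_1,\dots,z_t$.
The edges are
\begin{itemize}
\item $v^Bw^C$, where $vw\in E(G)$ and $B\cap C=\emptyset$, and
\item $z_i^Bu^C$, where $u\in V(G)\cup\{z_1,\dots,z_{i-1}\}$, $i\in C$ and
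$B\cap C=\emptyset$.
\end{itemize}

Let $L^t(G)$ be the subgraph of $\Mh^t(G)$ induced by the vertices $v^B$ and the
roots. In this graph the roots form a clique, and $z_i$ is adjacent to $v^B$
exactly if $i\in B$. Sending each $z_i^B$ to $z_i$ retracts $\Mh^t(G)$ to
$L^t(G)$, so the two graphs have the same chromatic number and the same circular
chromatic number. Note that $L^1(G)=M(G)$.

\begin{defi}
A {\em crown of order $q$} in $G$ is a system of vertices
$a_1,\dots,a_q,b_1,\dots,b_q$ such that $a_i$ is adjacent to $b_j$ whenever
$i\ne j$. We allow $a_i=b_i$. The crown is {\em colorful} under a proper coloring
if $a_i$ and $b_i$ have the same color for every $i$. This common color is called
the color of the {\em index} $i$.
\end{defi}

Different indices of a colorful crown have different colors. The topological
input of this section is the following consequence of Ky Fan's lemma.

\medskip
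\noindent
{\bf Chen's theorem} (\cite{Chen}, see also \cite{CLZ}) {\it Let $n\ge2k$ and
$q=n-2k+2$. For every proper $q$-coloring of $\KG(n,k)$ there are disjoint
$(k-1)$-subsets $S,T$ of $[n]$ such that $S\cup\{i\}$ and $T\cup\{i\}$ have the
same color for each of the $q$ elements $i\notin S\cup T$. In particular, there
is a colorful crown of order $q$.}

\medskip

We use circular colorings in the following standard form. Suppose that
$\chi_c(H)<N$ for an integer $N$. By stretching the circle and perturbing the
points slightly we obtain a map $p:V(H)\to{\mathbb R}/N\Z$ under which adjacent
vertices are at distance greater than $1$ and the fractional parts of the values
are distinct. For every real $s$,
\begin{equation}\label{eq:rot}
c_s(u)=\lfloor p(u)+s\rfloor\in\Z_N
\end{equation}
is a proper coloring, and $c_{s+1}=c_s+1$. We think of $s$ as time. As time
passes the vertices {\em move} one by one, each move increasing the color of a
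single vertex by $1$. Every vertex moves exactly once in a period of unit length.

\subsection{Reduced colorings}

The next construction is a version of the recoloring step in Mycielski's argument
\cite{Myc}. Let $c$ be a proper coloring of $L^t(G)$. We call the $t$ distinct
colors $c(z_i)$ root colors. For $v\in V(G)$ start with $B=\emptyset$, and as long
as $c(v^B)$ is a root color $c(z_i)$, add $i$ to $B$. Here $i$ is not yet in $B$,
since otherwise $v^B$ and $z_i$ would be adjacent. Hence this {\em search} stops
at a vertex whose color is not a root color. We denote that color by $\bar c(v)$
and call $\bar c$ the {\em reduced coloring}.

\begin{lem}\label{lem:red}
The reduced coloring is a proper coloring of $G$. Consequently
$\chi(L^t(G))=\chi(G)+t$.
\end{lem}

\proof
Let $vw\in E(G)$. Suppose that some element is added in both searches, in step
$\ell$ for $v$ and in step $m$ for $w$, and choose it with $\ell+m$ minimal. The
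sets $B$ and $C$ that the two searches hold before these steps are disjoint by
minimality. So $v^B$ and $w^C$ are adjacent, although both have the color of the
same root. This contradiction shows that the searches end with disjoint sets,
that is, at adjacent vertices. Thus $\bar c(v)\ne\bar c(w)$.

As $\bar c$ avoids the root colors, $\chi(L^t(G))\ge\chi(G)+t$. For the reverse
inequality give $v^B$ the color of $v$ in an optimal coloring of $G$, and give the
roots new colors.
\hfill\qed

\medskip

Both theorems rest on the following description of the effect of a single
recoloring on a colorful crown.

\begin{lem}\label{lem:move}
Let $c$ and $d$ be proper colorings of $L^t(G)$ from the same set of $q+t$ colors
that differ only at the vertex $u$. If a crown of order $q$ in $G$ is colorful
under $\bar c$, then it is colorful under $\bar d$, and the following hold.
\begin{description}
\item[(i)] If $u$ is not a root, then every index keeps its color.
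\item[(ii)] If $u$ is a root, $c(u)=\alpha$ and $d(u)=\beta$, then exactly two
indices change color. The index $j$ of color $\beta$ receives the color of another
index $h$, and $h$ receives $\alpha$.
\item[(iii)] If $t=1$, then in (ii) we have $c(a_j)=c(b_j)=\beta$ and
$c(a_h)=c(b_h)=\alpha$.
\end{description}
\end{lem}

\proof
There are $q$ non-root colors, so each of them is the color of exactly one index
under $\bar c$.

If $u=v^B$, then the root colors do not change and only the search from $v$ is
affected. If $v=a_i$, then its neighbors $b_j$, $j\ne i$, keep their $q-1$ colors,
so $v$ has to keep its color too. The case $v=b_i$ is symmetric. This proves (i).

Now let $u=z_m$. Since both colorings are proper, no vertex $v^B$ with $m\in B$
has color $\alpha$ or $\beta$. The two searches from a vertex $v$ agree until they
meet one of these two colors. If they never do, then $\bar d(v)=\bar c(v)$. If
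they meet $\alpha$ first, then $\bar d(v)=\alpha$, while the search for $c$ adds
$m$ and therefore $\bar c(v)\ne\beta$. Symmetrically, if they meet $\beta$ first,
then $\bar c(v)=\beta$ and $\bar d(v)\ne\alpha$. Hence
\begin{equation}\label{eq:star}
\bar c(v)=\beta\ \Rightarrow\ \bar d(v)\ne\alpha,\qquad\qquad
\bar c(v)\ne\beta\ \Rightarrow\ \bar d(v)\in\{\bar c(v),\alpha\}.
\end{equation}

Let $j$ be the index of color $\beta$ under $\bar c$. By (\ref{eq:star}),
$\bar d(a_j)$ is the old color of some index $h\ne j$. The neighbor $b_h$ of $a_j$
cannot keep this color, so $\bar d(b_h)=\alpha$. In the same way $\bar d(b_j)$ is
the old color of an index $h'\ne j$, and $\bar d(a_{h'})=\alpha$. The vertices
$a_{h'}$ and $b_h$ cannot be adjacent, so $h'=h$. For $i\notin\{h,j\}$ the
vertices $a_i$ and $b_i$ each have a neighbor of color $\alpha$ under $\bar d$, so
they keep their color by (\ref{eq:star}). This proves (ii).

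If $t=1$, then no twin has color $\alpha$ or $\beta$. A search that ends in one of
these colors therefore ends at its starting vertex, which gives (iii).
\hfill\qed

\subsection{The threshold}

{\bf Proof of Theorem~\ref{thm:hat}.}
Put $G=\KG(n,k)$, $q=n-2k+2$ and $N=q+t$. By Lemma~\ref{lem:red} the chromatic
number of $L^t(G)$ is $N$. Suppose that $\chi_c(L^t(G))<N$ and consider the
colorings $c_s$ of (\ref{eq:rot}). The reduced coloring $\bar c_0$ is a proper
$q$-coloring of $G$, so Chen's theorem provides a colorful crown of order $q$. By
Lemma~\ref{lem:move} this crown remains colorful under $\bar c_s$ for all
$s\in[0,1]$.

Let $\pi_s$ be the bijection that assigns to the $q$ indices and the $t$ roots
their colors at time $s$. By Lemma~\ref{lem:move} it changes only when a root
moves, and then it is composed with a $3$-cycle of the colors. This happens $t$
times during the period. On the other hand, $c_1=c_0+1$ implies $\pi_1=\pi_0+1$.
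So the $N$-cycle $\gamma\mapsto\gamma+1$ is a product of $t$ cycles of length
three. The $t$ triples must form a connected hypergraph on all $N$ colors, hence
$N\le2t+1$. This means $t\ge q-1=n-2k+1$, which proves the first statement.

Now let $t=q-1$. A proper $q$-coloring of $G$ induces a homomorphism from $L^t(G)$
to $L^t(K_{t+1})$, so it is enough to color the latter graph. Let the vertices of
$K_{t+1}$ be $0,1,\dots,t$. On a circle of circumference $2t+\frac12=N-\frac12$
take $4t+1$ equally spaced points and name them, in cyclic order,
$$P_0,Z_1,P_1,Z_2,\dots,Z_t,P_t,\
P_t^t,P_{t-1}^t,\ P_{t-1}^{t-1},P_{t-2}^{t-1},\ \dots,\ P_1^1,P_0^1.$$
Place $z_i$ at $Z_i$. Place $v^B$ at $P_v$ if $B\cap\{v,v+1\}=\emptyset$, and
otherwise at $P_v^i$ for some $i\in B\cap\{v,v+1\}$. Two vertices at distance less
than $1$ lie at equal or consecutive points. Then either both come from the same
$v$, or their sets have a common element, or they are $z_i$ and a vertex $v^B$
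with $i\notin B$. In none of these cases are they adjacent.
\hfill\qed

\medskip
\noindent
{\it Remark 1.} For the unmodified graph, Theorem~\ref{thm:hat} says that a
circular coloring refuting (\ref{eq:AH}) for some $t\le n-2k$ has to place two of
the $t$ roots at distance less than $1$. The second statement of the theorem was
known for the subgraph $M^t(G)$ by \cite{CHZ}. Our coloring shows that the added
edges do not change this.
\hfill$\Diamond$

\subsection{Joins}

The complete graph is also the simplest example of a graph whose complement has
many components. For such graphs the same threshold can be obtained without any
assumption on their optimal colorings. The condition below is in the spirit of the
conditions on universal vertices used by Fan \cite{Fan} and by Hajiabolhassan and
Zhu \cite{HZ}.

\begin{thm}\label{thm:join}
If the complement of $G$ has at least $t+2$ components, then
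$\chi_c(\Mh^t(G))=\chi(G)+t$.
\end{thm}

\proof
Let $V_1,\dots,V_m$ be the vertex sets of these components, and fix a circular
$r$-coloring of $L^t(G)$. We maintain a partition of the $m+t$ objects
$V_1,\dots,V_m,z_1,\dots,z_t$ into classes, starting with singletons. If a class
consists of the $V_i$ with $i\in I$ and the $z_j$ with $j\in J$, then its vertices
are these roots and all $v^B$ with $v\in V_I=\bigcup_{i\in I}V_i$ and
$B\subseteq J$. By Lemma~\ref{lem:red} they induce a graph of chromatic number
$\chi(G[V_I])+|J|$.

As long as two different classes have vertices at distance less than $1$, we merge
these classes. Two roots are always adjacent, and so are two non-roots from
different classes. Thus the close pair consists of a root $z$ and a non-root $y$,
and we charge the merger to $z$. Suppose that $z$ is charged three times, with
partners $y_1,y_2,y_3$ in this order. When $y_\ell$ is used, the earlier partners
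are in the class of $z$ and $y_\ell$ is not. So the three partners are pairwise
adjacent. This is impossible, as all of them are at distance less than $1$ from
$z$. Hence there are at most $2t$ mergers, and at least $m-t\ge2$ classes remain.

Let $H$ be the join of the graphs induced by the final classes. Then
$\chi(H)=\chi(G)+t$, and we have a circular $r$-coloring of $H$. Some two
consecutive points occupied by $H$ belong to different classes, so all of $H$ lies
on a closed arc of length $r-1$. Covering this arc by $\lfloor r\rfloor$ half-open
unit intervals gives a proper coloring of $H$. Therefore $r\ge\chi(G)+t$.
\hfill\qed

\section{The first two Mycielskians}\label{sec:two}

When two roots are allowed to share a color, one of them has to be represented by
its twin, and a move of the other root can disturb more than two indices. For
$t=2$ this can still be controlled.

\medskip
\noindent
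{\bf Proof of Theorem~\ref{thm:two}.}
For $t=1$ the statement is contained in Theorem~\ref{thm:hat}, as
$\Mh^1(G)=M(G)$. Let $t=2$, $G=\KG(n,k)$, $q=n-2k+2\ge4$ and $N=q+2$. If $q=4$,
then $n+t$ is even and (\ref{eq:AH}) holds by the result of Simonyi and Tardos
quoted in the introduction. So it is enough to show that $\chi_c(M^2(G))<N$
implies $q\le4$.

Write $x=z_1$, $x'=z_1^{\{2\}}$ and $z=z_2$, and write $v^1,v^2,v^{12}$ for the
three copies of $v\in V(G)$. Take $p$ and $c=c_s$ as in (\ref{eq:rot}). If $p(x)$
and $p(z)$ were at distance greater than $1$, we would have $\chi_c(L^2(G))<N$,
contrary to Theorem~\ref{thm:hat}. The distance is not an integer, so after
reflecting the circle if necessary we may assume that $p(z)-1<p(x)<p(z)$. Thus $x$
and $z$ have the same color just before each move of $z$.

Since $M^2(G)=L^1(L^1(G))$, we can reduce $c$ twice. Let $c'$ be the resulting
coloring of $M(G)$ and $c''$ the resulting $q$-coloring of $G$. Explicitly,
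$c'(u)=c(u)$ unless $c(u)=c(z)$, in which case $c'(u)$ is the color of the twin of
$u$. The twins of $v$, $v^1$ and $x$ are $v^2$, $v^{12}$ and $x'$. Similarly,
$c''(v)=c'(v)$ unless $c'(v)=c'(x)$, in which case $c''(v)=c'(v^1)$.

A move of a vertex other than $z$ changes $c'$ at no more than one vertex and does
not change its set of $q+1$ available colors. Hence Lemma~\ref{lem:move} with
$t=1$ applies to such a move. Use Chen's theorem to choose a crown of order $q$
that is colorful under $c''$ just after a move of $z$. It stays colorful until the
next move of $z$, and so at all times, because $c''_{s+1}=c''_s+1$. From now on we
replace $G$ by the subgraph induced by this crown.

Consider a period that begins with a move of $z$, from $\alpha$ to
$\beta=\alpha+1$, and ends just before the next move of $z$. Let $\delta$ be the
color of $x'$ at the beginning. As $x'$ is adjacent to $z$, we have
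$\delta\notin\{\alpha,\beta\}$. The color $c'(x)$ is $\delta$ before the move of
$z$, it is $\alpha$ from then until the move of $x$, and it is $c(x')$ afterwards.
By Lemma~\ref{lem:move}, an index can change its color only at the move of $z$, at
the move of $x$, or at the move of $x'$ if this comes after the move of $x$. In
that case we say that the index {\em takes part} in the move. At most two indices
take part in each of the last two moves. Every index changes its color during the
period, so it suffices to show that altogether at most four indices take part.

Let $g$ be the index of color $\beta$ before the move of $z$, and let $h$ be the
index of color $\delta$ after it. At this move a vertex $v$ with
$c(v)\notin\{\alpha,\beta,\delta\}$ has $c''(v)=c(v)$ both before and after. If
$c(v)=\beta$, then $c''(v)=\beta$ before, and if $c(v)=\delta$, then
$c''(v)=\delta$ after. Therefore an index $e\notin\{g,h\}$ can take part only if
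\begin{equation}\label{eq:e}
c(a_e)=c(b_e)=\alpha.
\end{equation}
At most one index satisfies (\ref{eq:e}).

\medskip
\noindent
{\it Claim 1. Suppose that $x$ moves before $x'$, and let $j$ be the index of color
$\delta$ just before the move of $x$. Then $j=g$ or $j$ takes part in the move of
$x'$.}

\smallskip
By Lemma~\ref{lem:move}(iii) we have $c'(a_j)=\delta$ when $x$ moves. If this still
holds when $x'$ moves, then $j$ receives the color $\delta$ at that move. Otherwise
$c'(a_j)$ changes in between, from $\delta$ to some color $\kappa$, and $\kappa$ is
the color of $j$ between the two moves. Note that $\delta+1\ne\beta$, since $x'$
takes the color $\delta+1$ while $z$ has the color $\beta$. If the change is caused
by $a_j$ or $a_j^2$ moving from $\delta$ to $\delta+1$, then $\kappa=\delta+1$ and
$j$ takes part in the move of $x'$. The only other possible cause is that $a_j$
moves away from the color $\beta$. As it moves only once in the period, it then had
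color $\beta$ at the beginning, so $j=g$. This proves the claim.

\medskip

If $g=h$, then no other index takes part in the move of $z$, because the only
candidate has no other color available. By Claim~1 at most three further indices
take part in the moves of $x$ and $x'$, and we are done. So assume $g\ne h$.

\medskip
\noindent
{\it Claim 2. If $v\in\{a_i,b_i\}$ and $c(v^1)=\beta$ at the beginning of the
period, then $i=g$.}

\smallskip
By symmetry let $v=b_i$, and suppose $i\ne g$. Just before the move of $z$ we have
$c'(v^1)=\beta$, so $c'(a_g)\ne\beta$. Since $c''(a_g)=\beta$, this forces
$c'(a_g)=\delta$. If $c(a_g)=\delta$, then $g=h$. Hence $c(a_g)=\alpha$ and
$c(a_g^2)=\delta$. The vertex $b_h$ is adjacent to both $a_g$ and $a_g^2$, so
$c(b_h)\notin\{\alpha,\delta\}$. Also $c(b_h)\ne\beta$, as $h\ne g$. But then
$c''(b_h)=c(b_h)\ne\delta$ after the move of $z$, contrary to the choice of $h$.

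\medskip

Call a color {\em free} at a given time if it is not of the form $c'(v^1)$. Between
the moves of $z$ and $x$ the colors of the indices are constant, and $\alpha=c'(x)$
is free.

\medskip
\noindent
{\it Claim 3. Between the moves of $z$ and $x$ the color $c(x')$ is either free or
the color of $g$.}

\smallskip
Suppose that $\gamma=c(x')$ is not free. Then $\gamma\notin\{\alpha,\beta\}$, so
$\gamma$ is the color of an index $i$. By symmetry let $c'(b_\ell^1)=\gamma$. If
$\ell\ne i$, then $c'(a_i)\ne\gamma$ and hence $c'(a_i^1)=\gamma$. In either case
some $v\in\{a_i,b_i\}$ has $c'(v^1)=\gamma$. As $v^1$ is adjacent to $x'$, we have
$c(v^1)\ne\gamma$, and so $c(v^1)=c(z)=\beta$. The vertex $v^1$ cannot have moved
from $\alpha$ to $\beta$ in this period, because its neighbor $x$ has had the color
$\alpha$ all along. Thus $i=g$ by Claim~2.

\medskip

Let $c^*$ be obtained from $c'$ by giving the root $x$ the color $c(x')$. This is a
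proper coloring of $M(G)$ whenever $c(x')$ is free. Just after the move of $z$ the
color $c(x')=\delta$ belongs to $h\ne g$, so it is free. Lemma~\ref{lem:move},
applied to $c'$ and $c^*$, yields an index $e$ with $c'(a_e)=c'(b_e)=\alpha$. This
is the only index that can satisfy (\ref{eq:e}). So only $g$, $h$ and $e$ can take
part in the move of $z$.

\medskip
\noindent
{\it Claim 4. If $c(x')$ stays free and different from $\alpha$ until the move of
$x$, then $e$ takes part in that move.}

\smallskip
Until the move of $x$ the coloring $c^*$ stays proper and changes at one vertex at
a time. The crown is colorful under its reduced coloring, in which $e$ initially
has the color $\alpha$. As long as $e$ has this color, we have $c'(a_e)=\alpha$,
because $\alpha$ is free. By Lemma~\ref{lem:move}, $e$ could lose this color only
when the root is recolored from $\delta$ to $\delta+1$. Part (iii) would then give
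$c'(a_e)\in\{\delta,\delta+1\}$, and neither of these colors is $\alpha$. So
$c'(a_e)=\alpha$ still holds when $x$ moves. At that move $c'(x)$ changes from
$\alpha$ to $c(x')$, and $e$ receives the color $\alpha$ under $c''$. This proves
the claim.

\medskip

Suppose first that $x$ moves before $x'$. Then $c(x')=\delta$ is free until the
move of $x$ by Claim~3, and by Claim~4 the indices taking part in this move are $h$
and $e$. (They are distinct, being the two indices that Lemma~\ref{lem:move} gave
for $c'$ and $c^*$.) By Claim~1, $h$ also takes part in the move of $x'$. So at
most one index outside $\{g,h,e\}$ takes part in any move.

Finally suppose that $x'$ moves before $x$. Then only the move of $x$ remains to be
considered. If $\delta+1=\alpha$, this move does not change $c'$. If $\delta+1$ is
the color of $g$, then $g$ takes part in it. In all other cases $e$ takes part in
it, by Claims 3 and 4. Again at most one index outside $\{g,h,e\}$ takes part in
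any move. Hence $q\le4$.
\hfill\qed

\medskip
\noindent
{\it Remark 2.} Apart from the case $q=4$, $t=2$, the only property of Kneser graphs
we used is that every optimal coloring contains a colorful crown whose order is the
chromatic number. Further graphs with this property were found by Alishahi,
Hajiabolhassan and Meunier \cite{AHM}, and our proofs apply to them without change.
For $t\ge3$ the obstacle is that in $M^t(G)$ the root $z_i$ may be represented by
many different vertices $z_i^B$ during one period. We have no bound on their
combined effect that matches the single $3$-cycle of Lemma~\ref{lem:move}.
\hfill$\Diamond$

\end{document}
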